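\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\high}{high}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Linear independence of mutant pretzel knots in concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
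We prove that the alternating pretzel knots $P(p_1,\dots,p_n)$, with $n\geq 3$ and all $p_i\geq 3$ odd, are linearly independent in the topological concordance group, with one generator for each cyclic word $(p_1,\dots,p_n)$. Thus concordance distinguishes all of their mutants. The same holds for almost all odd pretzel knots with five or more strands and arbitrary signs. We use a sliceness obstruction extracted from the lowest coefficient of a noncommutative twisted Alexander polynomial.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{topologically slice} if it is the boundary of a locally flat disc in $B^4$. Oriented knots $K$ and $J$ are \emph{concordant} if $K\#{-J}$ is slice, where $-J$ is the reversed mirror image, and the concordance classes form an abelian group under connected sum. We work in the topological category throughout. Knots that are independent in the topological concordance group are also independent in the smooth one.

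Exchanging two neighboring parameters of a pretzel knot $P(p_1,\dots,p_n)$ is a Conway mutation. Mutation changes neither the double branched cover nor the algebraic concordance class \cite{KimL}. For this reason the sliceness obstructions of Lecuona \cite{Lec} and Bryant \cite{Bry}, which extend the work of Greene and Jabuka \cite{GJ} to more strands, constrain only the unordered list of parameters. See \cite{LW} for a recent account. The order was first detected by Kirk and Livingston \cite{KL2} using their twisted Alexander polynomial obstruction \cite{KL1}, and the following two theorems were proved by the same method.

\begin{thm}[\cite{HKL}]\label{thm:hkl}
The $24$ oriented pretzel mutants of $P(3,7,9,11,15)$ lie in distinct concordance classes.
\end{thm}

\begin{thm}[\cite{Mil}]\label{thm:miller}
Let $m$ be odd and let $p$ be a prime divisor of $m$ for which $2$ is a primitive root. If $n\geq (p+1)/2$, $p\nmid 2n(2n\pm1)$ and $(n,p)\neq(3,5)$, then $P(2n,m,-(2n\pm1),-m)$ is not slice, although it has a ribbon mutant.
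\end{thm}

Earlier, Naik \cite{Naik} had shown that certain three-strand pretzel knots are not concordant to their reverses. Kirk and Livingston \cite{KL3} proved that the differences of positive mutants span an infinitely generated subgroup. In the smooth category, mutants of ribbon pretzel links are treated in \cite{AKPR}, and the Conway knot is not slice \cite{Pic} and has infinite order \cite{DKLT,GPC}.

The arguments for pretzel knots begin by choosing a finite cover and a character suited to the arithmetic of the parameters. They leave open the general question of when two orderings give concordant knots. We answer it for all alternating odd pretzel knots with no parameter $\pm1$ and for almost all odd pretzel knots with five or more strands. For these knots we show that there are no linear relations at all.

An \emph{odd word} is a sequence $w=(p_1,\dots,p_n)$ of odd integers with $n\geq3$ odd, considered up to cyclic rotation. It determines an oriented knot $P(w)$, as in Section~\ref{sec:pretzel}. Reversing the word reverses the knot, and $-P(w)=P(-w)$, where $-w=(-p_n,\dots,-p_1)$.

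\begin{thm}\label{thm:main}
Let $\cP$ be the set of odd words $w=(p_1,\dots,p_n)$ that satisfy one of the following conditions.
\begin{itemize}
\item[(A)] $p_i\geq3$ for all $i$.
\item[(B)] $n\geq5$, $|p_i|\geq5$ for all $i$, and $\sum p_i>0$. Moreover, the Alexander polynomial of $P(w)$ has degree $n-1$, has leading coefficient other than $\pm1$, and is not divisible by $f(t)f(t^{-1})$ for any nonunit $f\in\Q[t^{\pm1}]$.
\end{itemize}
Then the knots $P(w)$, $w\in\cP$, are linearly independent in the topological concordance group.
\end{thm}

The condition $\sum p_i>0$ only selects one of $w$ and $-w$. For each odd $n\geq5$, the words $w$ such that $w$ or $-w$ satisfies (B) have density one (Lemma~\ref{lem:density}). Some condition on the Alexander polynomial is needed, since $P(5,-5,7,-7,9)$ is ribbon.

\begin{cor}\label{cor:main}
Two odd pretzel knots with all parameters at least $3$ are topologically concordant if and only if their words agree up to cyclic rotation. If the parameters $p_1,\dots,p_n\geq 3$ are distinct, then their $(n-1)!$ cyclic orderings give linearly independent mutant knots.
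\end{cor}

In particular the knots of Theorem~\ref{thm:hkl} are linearly independent. Also, no knot $P(p,q,r)$ with distinct odd $p,q,r\geq3$, which are among Trotter's non-invertible knots \cite{Tro}, is concordant to its reverse. Our method does not apply to pretzel knots with an even parameter, nor to algebraically slice knots, so it does not recover Theorem~\ref{thm:miller}.

In place of a finite cover we use the metabelian cover associated to the rational Alexander module $A$ of a slice disc exterior. The resulting twisted Alexander polynomial is a skew polynomial over the fraction field of $\Z[A]$. Its lowest coefficient is the torsion $\theta\in\Z[A]$ of a Seifert surface complement. As with the classical polynomial, multiplication by a norm can change this coefficient arbitrarily. However, we show that when the Seifert form is anisotropic and $\theta$ is prime and takes a value other than $\pm1$ at the trivial character, the parity of the exponent of $\theta$ survives. For a pretzel knot, $\theta$ singles out the meridians of the bands inside $A$, and the Seifert form then reads off their cyclic order.

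The noncommutative framework is due to Cochran, Orr and Teichner \cite{COT} and Cochran \cite{Coc}; see \cite{Fri} for its torsion version. Goda and Sakasai \cite{GS} factored this torsion in terms of a Seifert surface complement. The invariant $\theta$ is the sutured torsion of Friedl, Juh\'asz and Rasmussen \cite{FJR}, who computed it for three-strand pretzel surfaces. The idea of counting prime factors of a torsion modulo two, and modulo a group action, comes from the work of Cha, Friedl and Kim on homology cylinders \cite{CFK}. The new step is Lemma~\ref{lem:balanced}, which makes such a count available for knots.

\section{Background}

Let $A$ be a finite dimensional $\Q$-vector space. We write $A$ additively, except inside its group ring $\Z[A]$. This ring is the union of the Laurent polynomial rings $\Z[\Lambda]$ over the lattices (finitely generated subgroups) $\Lambda\subset A$. It is a domain whose units are $\pm A$, and $\doteq$ denotes equality up to a unit. We use the following notation and facts.

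\begin{enumerate}
\item The involution $b\mapsto\bar b$ of $\Z[A]$ is induced by $-1\colon A\to A$. The augmentation of $b$ is written $b(1)$.
\item The Newton polytope $\Newt(b)\subset A\otimes\mathbb{R}$ is the convex hull of the support of $b$. It satisfies $\Newt(bb')=\Newt(b)+\Newt(b')$.
\item An element that is irreducible in $\Z[\Lambda]$ for all sufficiently large lattices $\Lambda$ is prime in $\Z[A]$.
\item If $A_0\subset A$ is a subspace, then a prime of $\Z[A_0]$ stays prime in $\Z[A]$, because $A_0$ is a direct summand.
\end{enumerate}

\subsection{Seifert forms and slice discs}

Let $F$ be a Seifert surface for $K$, and let $Y$ be the exterior of $K$ cut open along $F$. Linking number is a perfect pairing between $H_1(F)$ and $H_1(Y)$. Write $\xi^{\pm}\in H_1(Y)$ for the push-offs of $\xi\in H_1(F)$, and $V(\xi,\eta)=\lk(\xi,\eta^+)$ for the Seifert form.

Suppose that $\det V\neq0$. Then both push-off maps are isomorphisms over $\Q$. The space
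\[
A_K=H_1(Y;\Q)
\]
is the rational Alexander module of $K$, with $t\xi^-=\xi^+$. The characteristic polynomial of $t$ is a multiple of $\Delta_K$, and $\det t=1$. We transport the Seifert form to $A_K$ by setting
\begin{equation}\label{eq:beta}
\beta(\xi^+,a)=\lk(\xi,a),\qquad\text{so that}\qquad \beta(\xi^+,\eta^+)=V(\xi,\eta).
\end{equation}
The form $\beta$ is nondegenerate. It is $t$-invariant, for if $\xi^-=\zeta^+$ then $\beta(\xi^-,\eta^-)=\lk(\zeta,\eta^-)=\lk(\zeta^+,\eta)=V(\xi,\eta)$. We call $F$ \emph{anisotropic} if $\beta$ does not vanish identically on any nonzero $t$-invariant subspace.

\begin{lem}\label{lem:aniso}
Suppose that $\det V\neq0$.
\begin{enumerate}
\item If $V+V^T$ is definite, or if $\Delta_K$ has no factor $f(t)f(t^{-1})$ with $f$ a nonunit, then $F$ is anisotropic.
\item If $F$ is anisotropic, then every root of $\Delta_K$ has norm $\pm1$ over $\Q$.
\end{enumerate}
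\end{lem}

\begin{proof}
The definite case is clear. Let $E\neq0$ be an invariant subspace on which $\beta$ vanishes, and let $f$ be its characteristic polynomial. Then $E\subset E^\perp$, and $A_K/E^\perp$ is dual to $E$. Hence $f(t)f(t^{-1})$ divides $\Delta_K$, which proves (1).

Let $f$ be an irreducible factor of $\Delta_K$. If $f(t^{-1})$ is not an associate of $f(t)$, then it acts invertibly on $\ker f(t)$. The identity $\beta(f(t)a,b)=\beta(a,f(t^{-1})b)$ then shows that $\beta$ vanishes on $\ker f(t)$. So in the anisotropic case $f$ is symmetric, and the product of its roots is $\pm1$.
\end{proof}

\begin{lem}\label{lem:metab}
Suppose that $\det V\neq0$, and let $W$ be the exterior of a slice disc for $K$. Then $\beta$ vanishes on the kernel of $A_K\to H_1(W;\Q[t^{\pm1}])$.
\end{lem}

\begin{proof}
This is standard. The kernel has half the dimension of $A_K$, since it is its own annihilator under the Blanchfield pairing \cite[Theorem 4.4]{COT}. By topological transversality \cite{FQ}, the union of $F$ and the disc bounds an oriented $3$-manifold in $B^4$. The classes in $H_1(F;\Q)$ that die in this $3$-manifold form a half-dimensional subspace on which $V$ vanishes \cite{Lev}. The $3$-manifold lifts to the infinite cyclic cover of $W$. So the push-off of this subspace lies in the kernel, and hence equals it.
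\end{proof}

\subsection{The torsion of a Seifert surface}

We call $F$ \emph{free} if $Y$ is a handlebody. In that case choose free bases $\gamma_1,\dots,\gamma_m$ of $\pi_1(F)$ and $z_1,\dots,z_m$ of $\pi_1(Y)$. The knot exterior is homotopy equivalent to the $2$-complex of the presentation
\begin{equation}\label{eq:pres}
\langle z_1,\dots,z_m,\mu \mid \gamma_i^+=\mu\gamma_i^-\mu^{-1},\ i=1,\dots,m\rangle ,
\end{equation}
where $\mu$ is a meridian. Let $B^\pm=(\partial\gamma_i^\pm/\partial z_j)$ be the matrices of Fox derivatives, with entries in $\Z[H_1(Y)]$. Define
\[
\theta_F=\det B^+ .
\]
This is well defined up to units. We have $\theta_F(1)=\pm\det V$ and $\det(B^+(1)-tB^-(1))\doteq\Delta_K(t)$. Duality for torsion gives
\begin{equation}\label{eq:duality}
\det B^-\doteq\bar\theta_F ,
\end{equation}
see \cite{Milnor,FJR}. For pretzel surfaces we will verify \eqref{eq:duality} directly. For a boundary connected sum of free surfaces, $A_K$ and $\beta$ are direct sums and the matrices $B^\pm$ are block diagonal.

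\subsection{Skew polynomials and the Fox--Milnor condition}\label{sec:skew}

Let $\sigma$ be an automorphism of $A$, and let $\Gamma=A\rtimes\langle t\rangle$, with $tat^{-1}=\sigma(a)$. Let $\K$ be the fraction field of $\Z[A]$, and let $R=\K[t^{\pm1};\sigma]$ be the ring of skew Laurent polynomials. This is a noncommutative Euclidean domain. Its skew field of fractions $\cK$ carries the anti-involution $f\mapsto\bar f$ that inverts the elements of $\Gamma$. An invertible matrix $B$ over $\cK$ has a Dieudonn\'e determinant $\Det B$ in the abelianization $\cK^\times_{\rm ab}$.

Let $\mathcal G$ be the Grothendieck group of left $R$-modules of finite length, that is, of finite dimension over $\K$. It is free abelian on the simple modules. Sending a nonzero $f\in R$ to $[R/Rf]$ defines a homomorphism $\dv\colon\cK^\times_{\rm ab}\to\mathcal G$. If an $m\times m$ matrix $B$ over $R$ is invertible over $\cK$, then row reduction to triangular form gives
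\[
\dv(\Det B)=[R^m/R^mB].
\]
The rule $(R/Rf)^*=R/R\bar f$ defines an involution on the simple modules, since $N^*$ is the conjugate of $\operatorname{Ext}^1_R(N,R)$. It satisfies $\dv\bar f=(\dv f)^*$.

Now let $v\colon\K^\times\to\Z$ be a homomorphism that vanishes on $\pm A$ and is invariant under $\sigma$ and under the involution. For $f=a_it^i+\dots+a_jt^j\in R$ with $a_i,a_j\neq0$, put
\[
\low(f)=v(a_i),\qquad \high(f)=v(a_j).
\]
These extend to homomorphisms $\cK^\times_{\rm ab}\to\Z$ that vanish on $\pm\Gamma$, and $\low(\bar f)=\high(f)$. If $B^+$ and $B^-$ are invertible matrices over $\K$, then
\begin{equation}\label{eq:low}
\low\Det(B^+-tB^-)=v(\det B^+).
\end{equation}
Indeed, over the field of skew Laurent series, $B^+-tB^-$ is $B^+$ times a matrix congruent to the identity modulo $t$. By Gaussian elimination the determinant of the latter is represented by a series with constant term $1$.

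Finally, let $N$ be an $R$-module of dimension $d$ over $\K$, and let $\omega$ span $\bigwedge^d_\K N$. Then $t\omega=\delta\omega$ for some $\delta\in\K^\times$, which is well defined up to factors $\sigma(b)/b$. Setting $\nu(N)=v(\delta)$ gives a homomorphism $\nu\colon\mathcal G\to\Z$. Computing with the basis $1,t,\dots,t^{d-1}$ of $R/Rf$, we find
\begin{equation}\label{eq:nu}
\nu(\dv f)=\low(f)-\high(f),\qquad\text{and hence}\qquad \nu(N^*)=-\nu(N).
\end{equation}

We need the following form of the Fox--Milnor condition \cite{FM}.

\begin{prop}\label{prop:FM}
Let $K$ have a free Seifert surface with $\det V\neq0$, and let $W$ be the exterior of a slice disc for $K$. Let $A$ be a quotient module of $H_1(W;\Q[t^{\pm1}])$, and let $\sigma$ be the action of $t$. Map the entries of $B^\pm$ to $\Z[A]$. Then there is an $f\in\cK^\times$ such that
\[
\Det(B^+-tB^-)=f\bar f\quad\text{in }\cK^\times_{\rm ab}/{\pm\Gamma}.
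\]
\end{prop}

\begin{proof}
There is a natural homomorphism $\pi_1(W)\to\Gamma$ with $\mu\mapsto t$. The group $\Gamma$ is poly-torsion-free-abelian, and the inclusion of a meridian in $W$ is a homology equivalence. So $H_*(W,\mu;\cK)=0$ by \cite[Proposition 2.10]{COT}. Since $t\neq1$, it follows that $W$ is acyclic over $\cK$, and by duality so are $(W,\partial W)$ and $\partial W$.

These spaces have the homotopy types of finite complexes. The Whitehead group of the torsion-free solvable group $\Gamma$ vanishes \cite{Weg}. Hence Reidemeister torsions in $\cK^\times_{\rm ab}/{\pm\Gamma}$ are homotopy invariants, and Poincar\'e duality is simple. As in \cite{Milnor}, we get $\tau(\partial W)=\tau(W)\overline{\tau(W)}$.

The Fox derivatives of the relators in \eqref{eq:pres} with respect to the $z_j$ form the matrix $B^+-tB^-$. So the knot exterior has torsion $\Det(B^+-tB^-)(t-1)^{-1}$. The manifold $\partial W$ is obtained by adding a solid torus whose core is a meridian, and this contributes another factor $(t-1)^{-1}$. Take $f=(t-1)\tau(W)$.
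\end{proof}

\section{Main theorem}

\begin{defn}
A Seifert surface $F$ for $K$ is \emph{admissible} if it is free and anisotropic, $|\det V|\geq2$, the element $\theta_F$ is prime in $\Z[A_K]$, and $\Newt(\theta_F)$ has dimension $\dim A_K$.
\end{defn}

Our obstruction says that admissible knots can cancel only in pairs, and that the cancellation has to match their torsions.

\begin{thm}\label{thm:obs}
Let $K_1,\dots,K_r$ be knots with admissible Seifert surfaces, with modules $A_j$, forms $\beta_j$ and torsions $\theta_j$. Suppose that $K_1\#\cdots\#K_r$ is topologically slice. Then there are an index $j\neq1$ and a module isomorphism $u\colon A_j\to A_1$ such that
\[
\beta_1(ua,ub)=-\beta_j(a,b)\quad\text{for all }a,b\in A_j,\qquad\text{and}\qquad u(\theta_j)\doteq\theta_1 .
\]
\end{thm}

We first deduce Theorem~\ref{thm:main} from this and from the lemmas that follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
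A nontrivial linear relation gives a slice knot $P(w_1)\#\cdots\#P(w_r)$ with $r\geq1$ and with each $w_j$ in $\cP$ or in $-\cP$. The sets $\cP$ and $-\cP$ are disjoint, so we can arrange that $w_j\neq-w_1$ for all $j$.

The standard Seifert surface of each $P(w_j)$ is admissible. It is free and anisotropic with $|\det V|\geq2$ by Lemma~\ref{lem:pretzel}. Its torsion is prime by Lemmas~\ref{lem:prime5} and~\ref{lem:prime3}, and has a Newton polytope of full dimension by Lemma~\ref{lem:lines}.

Let $j$ and $u$ be given by Theorem~\ref{thm:obs}. By Lemma~\ref{lem:lines}, $u$ carries the lines spanned by the meridians of the bands of $P(w_j)$ to the corresponding lines for $P(w_1)$. By Lemma~\ref{lem:order}, $w_j=-w_1$. This is a contradiction.
\end{proof}

\subsection{Proof of the obstruction}

Let $K=K_1\#\cdots\#K_r$ be as in Theorem~\ref{thm:obs}, and let $W$ be a slice disc exterior. Let $A$ be the sum of the primary components of $H_1(W;\Q[t^{\pm1}])$ that belong to irreducible factors of $\Delta_K$. It is a direct summand, and hence a quotient, and it contains the image of $A_K=\bigoplus A_j$. By Lemma~\ref{lem:aniso}(2), all eigenvalues of $\sigma$ on $A$ have norm $\pm1$.

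By Lemma~\ref{lem:metab}, $\beta_j$ vanishes on the kernel of the map $\iota_j\colon A_j\to A$. So anisotropy makes each $\iota_j$ injective, and each $\theta_j$ becomes a prime of $\Z[A]$, which we still call $\theta_j$.

Let $\mathcal O$ be the orbit of the prime $\theta_1$, up to units, under the automorphisms $\pm\sigma^i$ of $A$, $i\in\Z$. For nonzero $b\in\Z[A]$, let $v(b)$ be the number of members of $\mathcal O$ that divide $b$, counted with multiplicity.

This number is finite. To see this, fix coordinates on $A$ and let $\|Q\|$ be the sum of the widths of a polytope $Q$ in the coordinate directions. This is additive under Minkowski sum. Since $\det t=1$ on $A_1$, the Newton polytopes of the members of $\mathcal O$ all have the same positive volume in $\iota_1(A_1)\otimes\mathbb R$. So $\|\cdot\|$ is at least some $\epsilon>0$ on them, and $v(b)\leq\|\Newt(b)\|/\epsilon$.

Thus $v$ extends to a homomorphism $\K^\times\to\Z$ with the properties required in Section~\ref{sec:skew}. Let $B_j^\pm$ be the matrices of $K_j$, of size $m_j$, and put
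\[
M_j=R^{m_j}/R^{m_j}(B_j^+-tB_j^-).
\]

\begin{lem}\label{lem:balanced}
Every composition factor $N$ of $M_j$ has $\nu(N)=0$.
\end{lem}

\begin{proof}
We drop the index $j$. Since $\nu$ is additive, it suffices to treat a submodule $N\subset M$, say of dimension $d$ over $\K$. The module $M$ is the space $\K^m$ of row vectors, with
\[
t\cdot z=\sigma(z)C,\qquad C=\sigma(B^-)^{-1}B^+ .
\]
By \eqref{eq:duality}, the matrices $\sigma(\bar\theta)C$ and $\theta C^{-1}$ have entries in $\Z[A]$.

Choose a vector $\omega\in\bigwedge^d\K^m$ that spans $\bigwedge^dN$ and whose coordinates are coprime elements of $\Z[\Lambda]$ for some lattice $\Lambda$. For every larger lattice $\Lambda'$, the ring $\Z[\Lambda']$ is a free $\Z[\Lambda]$-module, so by going down the coordinates remain coprime there. Consequently, if $b\in\K$ and $b\omega$ has coordinates in $\Z[A]$, then $b\in\Z[A]$. The vector $\sigma(\omega)$ has the same property.

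We have $\nu(N)=v(\delta)$, where
\begin{equation}\label{eq:eigen}
\sigma(\omega)\cdot\textstyle\bigwedge^dC=\delta\,\omega .
\end{equation}
It follows that $\sigma(\bar\theta)^d\delta$ and $\theta^d\delta^{-1}$ both lie in $\Z[A]$. Their product is $\sigma(\bar\theta)^d\theta^d$, and $\theta$ and $\sigma(\bar\theta)$ are prime. Hence
\[
\delta\doteq\theta^{\,a}\,\sigma(\bar\theta)^{\,b}\quad\text{for some }a,b\in\Z,\qquad\text{and}\qquad \nu(N)=(a+b)\,v(\theta).
\]
It remains to show that $a+b=0$.

The exponential map embeds $\Z[A]$ in the power series ring $\prod_{e\geq0}\Sym^e(A)$, compatibly with $\sigma$. The constant term of an element is its augmentation. Put $c=\theta(1)$, so that $|c|=|\det V|\geq2$. Then $\delta$ and the entries of $C$ are power series, and $\delta$ has constant term $\pm c^{a+b}$. Let $\omega_e\in\Sym^e(A)\otimes\bigwedge^d\Q^m$ be the nonzero term of lowest degree in $\omega$. The degree $e$ part of \eqref{eq:eigen} says that $\omega_e$ is an eigenvector of
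\[
\Sym^e(\sigma)\otimes\textstyle\bigwedge^dC(1)
\]
with eigenvalue $\pm c^{a+b}$.

The eigenvalues of $C(1)$ are the roots of $\Delta_{K_j}$. So the rational number $\pm c^{a+b}$ is a product of algebraic numbers of norm $\pm1$. Taking the norm from a field that contains them all gives $|c|^{a+b}=1$. Therefore $a+b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Let $f$ be given by Proposition~\ref{prop:FM}, and write $\dv f=\sum_Nn_N[N]$, the sum being over simple modules. Then
\[
\sum_N(n_N+n_{N^*})[N]=\dv(f\bar f)=[M_1]+\dots+[M_r].
\]
Suppose that $\nu(N)\neq0$. Then $N^*\not\cong N$ by \eqref{eq:nu}, and $n_N+n_{N^*}=0$ by Lemma~\ref{lem:balanced}. So the pair $\{N,N^*\}$ contributes $2n_N\nu(N)$ to $\nu(\dv f)$. Hence $\nu(\dv f)$ is even. By \eqref{eq:low} and \eqref{eq:nu},
\[
\sum_{j=1}^rv(\theta_j)=\low(f\bar f)=\low(f)+\high(f)\equiv\nu(\dv f)\equiv0\pmod 2 .
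\]
As $v(\theta_1)=1$, there is a $j\neq1$ with $\theta_j\in\mathcal O$. That is, some automorphism $\rho=\pm\sigma^i$ of $A$ satisfies $\rho(\theta_j)\doteq\theta_1$.

The Newton polytopes of $\theta_j$ and $\theta_1$ have full dimension in $A_j$ and $A_1$, so $\rho\,\iota_j(A_j)=\iota_1(A_1)$. Put $u=\iota_1^{-1}\rho\,\iota_j$. This is a module isomorphism with $u(\theta_j)\doteq\theta_1$. For every $a\in A_j$, the element $(ua,\mp t^ia)\in A_1\oplus A_j$ maps to zero in $A$. Lemma~\ref{lem:metab} and the $t$-invariance of $\beta_j$ now give $\beta_1(ua,ub)+\beta_j(a,b)=0$.
\end{proof}

\subsection{Computation for pretzel surfaces}\label{sec:pretzel}

Let $w=(p_1,\dots,p_n)$ be an odd word. We write
\[
p_i=2k_i+1,\qquad [k]_x=\frac{x^k-1}{x-1}\in\Z[x^{\pm1}]\quad(k\in\Z).
\]
The surface $F(w)$ consists of two discs at the poles of a round sphere, joined by $n$ bands that run along lines of longitude in the given cyclic order. The $i$th band has $p_i$ half twists. We orient the top disc counterclockwise as seen from above, and set $P(w)=\partial F(w)$.

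Since the $p_i$ are odd, the bottom disc is also oriented counterclockwise as seen from above. So reflection in the equatorial plane shows that negating all parameters gives the mirror image. A half turn about a horizontal axis shows that reversing the word reverses the knot. Hence $-P(w)=P(-w)$.

The surface retracts to a graph with two vertices and edges $e_1,\dots,e_n$, directed from top to bottom. Its complement $Y$ is a handlebody. It retracts to the dual graph, which has a vertex $O$ outside the sphere, a vertex $I$ inside, and edges $y_i$ from $O$ to $I$, where $y_i$ passes between bands $i$ and $i+1$. Indices are taken modulo $n$. The loop
\[
x_i=y_iy_{i-1}^{-1}
\]
is a meridian of the $i$th band. The classes $x_1,\dots,x_n$ generate the lattice $\Lambda_0=H_1(Y)$, subject to the single relation $\sum x_i=0$. Dually, $H_1(F)$ consists of the cycles $\xi=\sum\xi_ie_i$ with $\sum\xi_i=0$, and $\lk(\xi,x_i)=\xi_i$. The last formula holds up to an overall sign that is the same for all words, and we suppress that sign.

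\begin{lem}\label{lem:pretzel}
The surface $F(w)$ has
\begin{align}
\theta&\doteq\prod_i[k_i+1]_{x_i}-\prod_i[k_i]_{x_i},\label{eq:theta}\\
V(\xi,\eta)&=\sum_ik_i\xi_i\eta_i+\sum_{j\leq i}\xi_j\eta_i,\label{eq:V}\\
(t+1)\Delta(t)&\doteq\prod_i\big((k_i+1)t-k_i\big)-\prod_i\big(k_it-k_i-1\big).\label{eq:Delta}
\end{align}
If $w$ or $-w$ lies in $\cP$, then $F(w)$ is anisotropic, $|\det V|\geq2$, and $p_i\neq-p_j$ for all $i,j$.
\end{lem}

\begin{proof}
The positive side of $F$ faces $O$ at the top and $I$ at the bottom. Each push-off of $e_i$ crosses the sphere $|p_i|$ times, alternately on the two sides of the band. This gives
\[
e_i^+=x_i^{k_i}y_i,\qquad e_i^-=y_{i-1}^{-1}x_i^{k_i},
\]
as in \cite{CT}. (The opposite convention for the sign of a twist mirrors every knot, which does not affect our results.) In homology $y_i=y_0+x_1+\dots+x_i$, and \eqref{eq:V} follows.

Consider the $n\times n$ matrices $(\partial e_i^\pm/\partial y_j)$. Row $i$ has nonzero entries only in columns $i$ and $i-1$. These entries are
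\[
[k_i+1]_{x_i},\ \ -x_i[k_i]_{x_i}\quad\text{for }e_i^+,\qquad\quad y_{i-1}^{-1}[k_i]_{x_i},\ \ -y_{i-1}^{-1}[k_i+1]_{x_i}\quad\text{for }e_i^- .
\]
Since $n$ is odd and $\prod x_i=1$, both determinants equal the right side of \eqref{eq:theta} up to units.

These matrices describe the push-off maps on twisted first homology relative to both vertices, whereas $B^\pm$ describe them relative to one vertex. The extra vertex contributes a free quotient of rank one on each side, and the push-off maps are isomorphisms on these quotients. So the determinants agree with $\det B^\pm$ up to units, which proves \eqref{eq:theta}. The identity $[k]_{x^{-1}}=x^{1-k}[k]_x$ shows that $\bar\theta\doteq\theta$, and this also verifies \eqref{eq:duality}.

With untwisted coefficients the two push-offs act on the extra quotient by $+1$ and $-1$. This accounts for the factor $t+1$ in \eqref{eq:Delta}, whose right side is the determinant of the corresponding $n\times n$ matrix.

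In case (A), $V(\xi,\xi)=\frac12\sum p_i\xi_i^2$ is definite, and $|\det V|=\prod(k_i+1)-\prod k_i\geq7$. In case (B), the hypotheses on $\Delta$ give $|\det V|\geq2$. In both cases anisotropy follows from Lemma~\ref{lem:aniso}(1). If $p_i=-p_j$ in case (B), then $k_j=-k_i-1$, and both products in \eqref{eq:Delta} are divisible by $((k_i+1)t-k_i)(k_it-k_i-1)$. This is excluded by (B). All three conclusions are unchanged when $w$ is replaced by $-w$.
\end{proof}

\begin{lem}\label{lem:density}
Fix an odd $n\geq5$. Among the $n$-tuples of odd integers in $[-T,T]^n$, the proportion for which $w$ or $-w$ satisfies {\rm(B)} tends to $1$ as $T\to\infty$.
\end{lem}

\begin{proof}
Put $s=(t+1)/(t-1)$. By \eqref{eq:Delta}, $\Delta(t)$ is a constant multiple of $(t-1)^{n-1}E(s)$, where
\[
E(s)=\frac1s\Big(\prod_i(p_i+s)-\prod_i(p_i-s)\Big)=p_1\frac{Q_+-Q_-}{s}+Q_++Q_-,\qquad Q_\pm=\prod_{i>1}(p_i\pm s).
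\]
This is linear in $p_1$ with coprime coefficients, so it is irreducible in $\Q[p_1,\dots,p_n,s]$. By the quantitative form of Hilbert's irreducibility theorem \cite{Ser}, $\Delta$ is irreducible for a set of parameters of density one. The remaining conditions exclude only finitely many hypersurfaces, apart from the choice of the sign of $\sum p_i$.
\end{proof}

\subsection{Recovering the cyclic order}

\begin{lem}\label{lem:order}
Let $w$ and $w'$ be odd words with $\det V\neq0$ and $\det V'\neq0$. Let $u\colon A_{P(w')}\to A_{P(w)}$ be a linear isomorphism with $\beta(ua,ub)=-\beta'(a,b)$. Suppose that there is a bijection $\pi$ with $u(\Q x_i')=\Q x_{\pi(i)}$ for all $i$. Then $w'=-w$.
\end{lem}

\begin{proof}
The only linear relation among the $x_i$ is $\sum x_i=0$. So there is a single $q\in\Q^\times$ with $ux_i'=qx_{\pi(i)}$ for all $i$. Identify $H_1(F;\Q)$ with the dual of $A_{P(w)}$ by linking, and do the same for $w'$. By \eqref{eq:beta}, the transpose $u^*$ satisfies
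\[
V'(u^*\xi,u^*\eta)=-V(\xi,\eta),\qquad (u^*\xi)_i=q\,\xi_{\pi(i)} .
\]
For distinct indices $a,b,c$, let $o(a,b,c)$ be $+1$ if they occur in this cyclic order and $-1$ otherwise. Formula \eqref{eq:V} gives
\[
2V(e_a-e_b,\ e_b-e_c)=-p_b+o(a,b,c).
\]
Therefore
\[
q^2\big(-p_b'+o(a,b,c)\big)=p_{\pi(b)}-o(\pi(a),\pi(b),\pi(c)).
\]
Exchange $a$ and $c$, and subtract and add the two equations. We find that $q^2=1$, that $\pi$ reverses the cyclic order, and that $p_b'=-p_{\pi(b)}$ for all $b$.
\end{proof}

\section{Polynomial computations}

It remains to study the polynomial $\theta$ on the right side of \eqref{eq:theta}, as an element of $\Z[A]$ with $A=\Lambda_0\otimes\Q$. Throughout, $|p_i|\geq3$, that is, $k_i\neq0,-1$. Since $[-k]_x=-x^{-k}[k]_x$, negating all the $p_i$ changes $\theta$ only by a unit. Reordering them only relabels the $x_i$. So we may pass freely between $w$ and $-w$.

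The polynomials $[k]_x$ and $[k+1]_x$ have no common zero in any field. Their ratio
\[
r_k(x)=\frac{[k+1]_x}{[k]_x}
\]
has $|k+1|-1$ zeros and $|k|-1$ poles in $\C^\times$, all of them simple. For $k\neq0,-1$ there is at least one zero or pole.

Suppose that all $k_i\geq1$. Since $\prod x_i=1$, we can write $\theta=\prod[k_i+1]_{x_i}-\prod x_i[k_i]_{x_i}$. This is the sum of the monomials $\prod x_i^{m_i}$ with $0\leq m_i\leq k_i$ and $\min_i m_i=0$. These monomials are distinct, and every monomial with $0\leq m_i\leq k_i$ equals one of them. Hence
\begin{equation}\label{eq:box}
\text{$\theta$ is the sum of the elements of }\Big\{\sum_i m_ix_i : m_i\in\Z,\ 0\leq m_i\leq k_i\Big\}\subset\Lambda_0,
\end{equation}
each taken once.

\subsection{The torsion is prime}

Every lattice in $A$ lies in $\Lambda=\frac1\ell\Lambda_0$ for some $\ell\geq1$. So it suffices to prove that $\theta$ is irreducible in each such $\Z[\Lambda]$.

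\begin{lem}\label{lem:prime5}
If $n\geq5$ and all $|p_i|\geq3$, then $\theta$ is prime in $\Z[A]$.
\end{lem}

\begin{proof}
Write $x_i=s_i^\ell$, so that $\Z[\Lambda]$ is the coordinate ring of the torus $T=\{s_1\cdots s_n=1\}$. Put $\rho_i(s)=r_{k_i}(s^\ell)$, and let $D\subset T$ be the zero set of $\theta$.

No prime number $p$ divides $\theta$. Otherwise the two products in \eqref{eq:theta} would be equal in $\F_p[\Lambda]$. Since $x_1$ is not parallel to any other $x_i$, unique factorization would make $[k_1+1]_{x_1}$ and $[k_1]_{x_1}$ associates, which they are not.

If one of the factors $[k_i]_{x_i}$ or $[k_i+1]_{x_i}$ vanishes at a point of $D$, then so does a factor with a different index. So these points form a subset of dimension at most $n-3$. Away from this subset, $D$ is defined by $\prod\rho_i(s_i)=1$.

It follows that $\theta$ has no repeated factor. Along such a factor the differential of $\log\prod\rho_i(s_i)$ would vanish on $T$, which means that the $n$ numbers $s_i\rho_i'(s_i)/\rho_i(s_i)$ would be equal. Each of these is a nonconstant rational function of $s_i$. So the locus where they agree has dimension at most $1$, which is less than $n-2$.

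Suppose now that $\theta=gh$ with $g$ and $h$ nonunits of $\Z[\Lambda]$. Then $g$ and $h$ are coprime and are not monomials, and this remains true modulo a large prime $p$. By the Lang--Weil estimate \cite{LWe}, $D$ has at least $(2-o(1))q^{n-2}$ points over $\F_q$ for arbitrarily large powers $q$ of $p$.

On the other hand, orthogonality of characters gives
\[
\#D(\F_q)=O(q^{n-3})+\frac{1}{(q-1)^2}\sum_{\chi,\psi}\ \prod_{i=1}^nS_i(\chi,\psi),\qquad S_i(\chi,\psi)=\sum_s\chi(s)\,\psi(\rho_i(s)).
\]
Here $\chi$ and $\psi$ run over the characters of $\F_q^\times$, and $s$ runs over the elements of $\F_q^\times$ that are not zeros or poles of $\rho_i$. If both characters are trivial, then $S_i=q+O(1)$.

Otherwise write $\chi=\kappa^a$ and $\psi=\kappa^b$, where $\kappa$ has order $q-1$ and $0\leq a,b<q-1$ are not both zero. For $p$ large, $\rho_i$ has a simple zero or pole in $\overline{\F}_q^{\,\times}$. So $s^a\rho_i(s)^b$ is not a constant times a $(q-1)$th power. Weil's bound \cite[Theorem 5.41]{LN} gives $S_i=O(q^{1/2})$, with a constant that depends only on the number of distinct zeros and poles. Therefore
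\[
\#D(\F_q)=q^{n-2}+O(q^{n-3})+O(q^{n/2}).
\]
Since $n/2<n-2$, this is a contradiction.
\end{proof}

The error term in this count is too large when $n=3$, and we use the Newton polygon instead.

\begin{lem}\label{lem:prime3}
If $n=3$ and all $p_i\geq3$, then $\theta$ is prime in $\Z[A]$.
\end{lem}

\begin{proof}
By \eqref{eq:box}, $\Newt(\theta)$ is a hexagon with sides parallel to $x_1,x_2,x_3$. Put $x=x_1$, $y=x_2$ and $k=k_1$. Reading off the two lowest rows of the hexagon, we get
\begin{equation}\label{eq:rows}
\theta\doteq[k+1]_x+y\,[k+2]_x+(\text{terms of higher degree in }y).
\end{equation}
Permuting the indices and using $\bar\theta\doteq\theta$, we get a similar expansion along each of the six sides.

No factor of $\theta$ in $\C[\Lambda]$ has a segment as its Newton polygon. Such a segment would be parallel to a side, say to $x$, and the factor would divide the coprime polynomials $[k+1]_x$ and $[k+2]_x$.

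We next show that $\theta$ is irreducible in $\Z[\Lambda_0]$. Suppose that $\theta=gh$ with $g$ and $h$ nonunits. All coefficients of $\theta$ are $0$ or $1$, so neither factor is a monomial, and both have two-dimensional Newton polygons. Expand $g\doteq g_0+yg_1+\cdots$ and $h\doteq h_0+yh_1+\cdots$ as in \eqref{eq:rows}. Then
\[
g_0h_0=[k+1]_x,\qquad g_0h_1+g_1h_0-g_0h_0=x^{k+1}.
\]
So $g_0$ and $h_0$ generate the unit ideal of $\Z[x^{\pm1}]$.

The polynomial $[k+1]_x$ is the product of the cyclotomic polynomials $\Phi_d$ with $d>1$ and $d\mid k+1$. For a prime $p$, the polynomials $\Phi_d$ and $\Phi_{dp}$ have a common root modulo $p$. So it cannot happen that one of them divides $g_0$ and the other divides $h_0$. Every such $d$ is joined to $k+1$ by steps $d\mapsto dp$, and hence one of $g_0,h_0$ is a unit.

Thus each of the six sides of the hexagon comes entirely from one of $\Newt(g)$ and $\Newt(h)$. Both polygons are therefore triangles. Since this applies to every factorization of $\theta$, both $g$ and $h$ are irreducible. A triangle is not centrally symmetric and $\bar\theta\doteq\theta$, so $h\doteq\bar g$. But the constant coefficient of $g\bar g$ is the sum of the squares of the coefficients of $g$, which is at least $3$. This contradicts \eqref{eq:box}.

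Finally, let $g$ be an irreducible factor of $\theta$ in $\C[\Lambda]$. The group $\Xi=\Hom(\Lambda/\Lambda_0,\C^\times)$ acts on $\C[\Lambda]$ and fixes $\theta$. The polygon $\Newt(g)$ has sides in two different directions, say $x_1$ and $x_2$. Suppose that $\chi\in\Xi$ is trivial on $x_1/\ell$. Then $g$ and $\chi g$ have proportional polynomials along their sides in the direction $x_1$. The side polynomial $[k_1+1]_{x_1}$ of $\theta$ is squarefree as a polynomial in $x_1^{1/\ell}$, so $g$ and $\chi g$ must be associates.

The same holds if $\chi$ is trivial on $x_2/\ell$, and these two kinds of characters generate $\Xi$. Hence $g$ is supported in a coset of $\Lambda_0$. So every factorization of $\theta$ in $\Z[\Lambda]$ comes, up to units, from one in $\Z[\Lambda_0]$, and is trivial.
\end{proof}

\subsection{The torsion determines the meridians of the bands}

For a character $\chi\colon A\to\C^\times$ and a subspace $E\subset A$, consider the ring homomorphism $\Z[A]\to\C[A/E]$ that sends $a$ to $\chi(a)\cdot(a\bmod E)$. We call a two-dimensional subspace $E$ \emph{special} if this homomorphism kills $\theta$ for some $\chi$. The set of special planes depends only on $\theta$ up to units.

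\begin{lem}\label{lem:special}
Suppose that $n\geq5$, that all $|p_i|\geq3$, and that $p_i\neq-p_j$ for all $i,j$. Then every special plane is spanned by two of the $x_i$. If all $|p_i|\geq5$, then every such plane is special.
\end{lem}

\begin{proof}
If $|p_i|,|p_j|\geq5$, we can choose $\chi$ so that $\chi(x_i)$ is a zero of $[k_i+1]$ and $\chi(x_j)$ is a zero of $[k_j]$. For the plane spanned by $x_i$ and $x_j$, both products in \eqref{eq:theta} then map to zero. This proves the second statement.

Now suppose that $E$ is special and contains at most one $x_i$. A factor in \eqref{eq:theta} can map to zero only if its variable lies in $E$, and $[k_i]$ and $[k_i+1]$ have no common zero. So the two products, whose images are equal, both have nonzero image. Writing $\tilde x_i$ for the image of $x_i$ in $A/E$, we get
\[
\prod_ir_{k_i}\big(\chi(x_i)\tilde x_i\big)=1 .
\]

Work in the group ring of a lattice that contains the $\tilde x_i$. It has unique factorization, and polynomials in nonparallel directions are coprime. So for each class of parallel nonzero $\tilde x_i$, the product of the corresponding factors is a unit. No single $r_{k_i}$ is a unit, so each class has at least two members.

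The $\tilde x_i$ span a space of dimension $n-3$, so there are at least $n-3$ classes and $2(n-3)\leq n$. Hence $n=5$ and there are exactly two classes, one of which is a pair $\{i,j\}$. The two classes have independent directions and all the $\tilde x_l$ sum to zero, so $\tilde x_j$ is the inverse of $\tilde x_i$.

Thus $r_{k_i}(\alpha s)\,r_{k_j}(\alpha'/s)$ is a monomial in $s$ for some $\alpha,\alpha'\in\C^\times$. Counting zeros and poles gives $|k_i+1|=|k_j|$ and $|k_i|=|k_j+1|$. Since $k_i\neq-1$, this forces $k_j=-k_i-1$. Then $p_j=-p_i$, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:lines}
Let $w,w'\in\cP\cup-\cP$, with torsions $\theta\in\Z[A]$ and $\theta'\in\Z[A']$.
\begin{enumerate}
\item The polytope $\Newt(\theta)$ has dimension $\dim A=n-1$.
\item Every linear isomorphism $u\colon A'\to A$ with $u(\theta')\doteq\theta$ carries the lines $\Q x_i'$ bijectively to the lines $\Q x_i$.
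\end{enumerate}
\end{lem}

\begin{proof}
If $\pm w$ satisfies (A), then by \eqref{eq:box} the polytope $\Newt(\theta)$ is a translate of the Minkowski sum of $n$ segments in the directions $x_i$. It has full dimension, and its edge directions are exactly the lines $\Q x_i$. This proves (1) for such words, and it proves (2) when both words are of this kind.

Suppose that $\pm w$ satisfies (B). By Lemmas~\ref{lem:pretzel} and~\ref{lem:special}, the special planes are the $\binom n2$ planes spanned by pairs $x_i,x_j$. If $\theta$ were supported in a coset of a proper subspace $A_0$, some special plane $E$ would not lie in $A_0$. Every plane containing $E\cap A_0$ would then be special too. There are infinitely many such planes, so (1) holds.

For (2) we may assume by symmetry that $\pm w$ satisfies (B). The words have the same length, since $\dim A'=\dim A$. The map $u$ matches the special planes of $\theta'$ with those of $\theta$, so $\theta'$ has $\binom n2$ of them. By Lemma~\ref{lem:special} they are exactly the planes spanned by pairs $x_i',x_j'$. Any four of the $x_i$ are linearly independent, so the lines $\Q x_i$ are precisely the nonzero intersections of two distinct special planes. The same holds for the $x_i'$, and (2) follows.
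\end{proof}

\subsection{Sample computations}

For $P(3,3,3)$, formula \eqref{eq:theta} gives $\theta=1+\sum_i(x_i+x_i^{-1})$. Table~\ref{tab:ex} lists some other words in $\cP$. Both conditions (A) and (B) are independent of the order of the parameters, so every reordering of these words also lies in $\cP$.

The last two polynomials in the table are irreducible. The last one has no roots on the unit circle, so all Levine--Tristram signatures of the corresponding $24$ mutants vanish and these knots have finite algebraic order. By Theorem~\ref{thm:main} they nevertheless span a free abelian group of rank $24$.

\begin{table}[ht]
\centering
$\begin{array}{|l|c|l|}
\hline
w&\text{type}&\Delta(t)\\ \hline
(3,5,7)&\text{(A)}&18t^2-35t+18\\
(3,7,9,11,15)&\text{(A)}&1500t^4-5807t^3+8615t^2-5807t+1500\\
(5,7,9,11,-13)&\text{(B)}&1320t^4-5270t^3+7899t^2-5270t+1320\\
(5,7,11,-9,-13)&\text{(B)}&678t^4-2767t^3+4179t^2-2767t+678\\ \hline
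\end{array}$
\medskip
\caption{Some words to which Theorem~\ref{thm:main} applies.}\label{tab:ex}
\end{table}

\end{document}
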